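\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Nb}{\overline{\mathbb{N}}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Convolution powers on crystal limits]{Convolution powers and idempotent states on the crystal limits of compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

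\begin{abstract}
We solve the Kawada--It\^o problem for the compact quantum semigroup $K_0$, the limit at $q=0$ of the $q$-deformation of an arbitrary compact connected Lie group $K$. We show that the convolution powers of every state on $C(K_0)$ are exponentially close in norm to a fixed idempotent state times the powers of a measure on the maximal torus, and we give sharp bounds for the rate. We deduce the complete list of idempotent states, previously known in semisimple rank one. The proofs rest on a commutative sub-bialgebra of $C(K_0)$ whose spectrum turns out to be Lusztig's tropical totally positive monoid.
\end{abstract}

\maketitle

\section{Introduction}

The theorem of Kawada and It\^o \cite{KI} answers two questions about a compact group. The idempotent probability measures are the Haar measures of closed subgroups. The convolution powers of a probability measure converge unless it is carried by a coset of a proper closed normal subgroup of the closed group that it generates. Both questions make sense for the states of any compact quantum semigroup, but the answers can be different. Pal \cite{Pal} found an idempotent state on a finite quantum group which comes from no quantum subgroup. Franz, Skalski and Tomatsu \cite[Section 6]{FST} listed the idempotent states on the quantum semigroups $SU_0(2)$, $SO_0(3)$ and $U_0(2)$, and found infinite families which are absent for $0<|q|<1$.

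The limit $q\to0$ has since been constructed in higher rank, by Giri and Pal \cite{GP1} in type $A$ and by Matassa and Yuncken \cite{MY} in all types. The resulting \emph{crystal limit} $C(K_0)$ is a higher-rank graph algebra \cite{MY}, and Sims and Yuncken \cite{SY} have described a groupoid model for it. In type $A$ its irreducible representations were classified in \cite{GP2}. That $K_0$ is a compact quantum semigroup was proved in \cite{GP1,GP2} for type $A$, by Das, Dey and Pal \cite{DDP} for types $A$--$D$, $E_6$, $E_7$, and by Dey \cite{Dey} for the remaining types. Dey also constructed a Haar state. To our knowledge neither of the two questions above has been answered for $K_0$ in any semisimple rank greater than one.

Here we answer both, for every compact connected $K$. Let $T$ be a maximal torus, let $I$ index the simple roots, and put $\Nb=\{0,1,2,\dots,\infty\}$. For $c\in\Nb^I$ let $T_J$ be the subtorus generated by the simple coroots with indices in $J=\{i:c_i<\infty\}$. We attach to $c$ an explicit vector state $\omega_c$. The idempotent states on $K_0$ are then exactly
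\[
\psi_{c,L}=\omega_c\star h_L,\qquad c\in\Nb^I,\quad T_J\subseteq L\subseteq T,
\]
where $L$ is a closed subgroup and $h_L$ is its Haar measure (Theorem \ref{thm-idem}). This follows from a statement about all states. Every state $\phi$ determines a vector $c$, a probability measure $\nu$ on $T$ and a number $p>0$ such that
\[
1-p\ \le\ \lim_{n\to\infty}\big\|\phi^{\star n}-\omega_c\star\nu^{\star n}\big\|^{1/n}\ \le\ \sqrt{1-p}
\]
(Theorem \ref{thm-powers}). Both bounds are attained. In particular, if $K$ is semisimple and $c$ has finite entries, the powers of $\phi$ converge in norm at an exponential rate. No regularity or aperiodicity of $\phi$ is required.

In rank one, the argument of \cite{FST} restricts a state to a commutative sub-bialgebra, built from the semigroup $(\Nb,\min)$, and controls the remaining values by the Cauchy--Schwarz inequality. We use the same two steps. The main new task is to find the classical semigroup in higher rank, where it is in general noncommutative. We show that it is Lusztig's monoid $\mathfrak U(\N)$ \cite{Lu}, whose largest cell is the canonical basis, and that its product governs the convolution of vector states (Theorem \ref{thm-monoid} and Proposition \ref{prop-lusztig}). The monoid acts on crystals by truncated Kashiwara operators. The untruncated ones are the crystal form of the Pitman transforms of \cite{BBO}. Our Lemma \ref{lem-braid} is a $q=0$ counterpart of the theorem of Kuniba, Okado and Yamada \cite{KOY} on intertwiners of Soibelman representations. We prove it directly from the tensor product rule.

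Section 2 collects the facts on crystals that we need and constructs the bialgebra $C(K_0)$ from them. In Section 3 we determine the classical monoid and the convolution of the associated states. Section 4 contains the limit theorem, and Section 5 the classification of idempotent states, its consequences and some examples. In the Appendix we match our algebra with that of \cite{MY} and our monoid with that of \cite{Lu}. Sections 2--5 do not depend on these two identifications.

\section{Notation and preliminaries}

We write $\N=\{0,1,2,\dots\}$ and $a_+=\max(a,0)$. The set $\Nb$ is the one-point compactification of $\N$. Tensor products of $C^*$-algebras are minimal.

\subsection{Compact quantum semigroups}
A compact quantum semigroup is given by a unital $C^*$-algebra $A$ with a coassociative unital $*$-homomorphism $\Delta:A\to A\otimes A$. The product $\phi\star\psi=(\phi\otimes\psi)\circ\Delta$ makes $A^*$ a Banach algebra. We use the same notation for representations. A state $\phi$ is \emph{idempotent} if $\phi\star\phi=\phi$.

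\subsection{Roots and words}
Let $K$ be a compact connected Lie group with maximal torus $T$ and Weyl group $W$. Denote the simple roots, coroots and reflections by $\alpha_i$, $\alpha_i^\vee:\TT\to T$ and $s_i$, for $i\in I$. The value of a weight $\gamma$ at $t\in T$ is written $t^\gamma$. A dominant weight $\lambda$ is called \emph{large} if all $\langle\lambda,\alpha_i^\vee\rangle$ are large.

For $J\subseteq I$ let $w_J$ be the longest element of $W_J=\langle s_j:j\in J\rangle$, and put $w_0=w_I$. Let $T_J$ be the subtorus generated by the $\alpha_j^\vee(\TT)$, $j\in J$. The group $W_J$ acts trivially on $T/T_J$.

A \emph{word} is a finite, possibly empty, sequence $\ii=(i_1,\dots,i_l)$ in $I$. We use three standard facts about Coxeter groups. Two reduced words for one element are connected by braid moves. A word that is not reduced can be brought by braid moves to a word with two equal adjacent letters. A reduced word for $w_J$ has a reduced word for each element of $W_J$ as a subword.

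\subsection{Crystals}
A \emph{crystal} will mean a finite disjoint union of Kashiwara's crystals $B(\lambda)$, with $\lambda$ dominant; see \cite{HK}. The highest element of $B(\lambda)$ is $b_\lambda$. We use the usual notation $\te_i,\tf_i,\eps_i,\varphi_i,\wt$, so that $\varphi_i(b)-\eps_i(b)=\langle\wt b,\alpha_i^\vee\rangle$. We put
\[
F_ib=\tf_i^{\,\varphi_i(b)}b,\qquad F_\ii=F_{i_1}\cdots F_{i_l}.
\]
On $b\otimes\xi$ the operator $\tf_i$ acts on the first factor if $\varphi_i(b)>\eps_i(\xi)$, and on the second otherwise. Hence
\begin{equation}\label{tensor}
\begin{split}
\eps_i(b\otimes\xi)&=\eps_i(b)+(\eps_i(\xi)-\varphi_i(b))_+,\\
F_i(b\otimes\xi)&=\tf_i^{\,(\varphi_i(b)-\eps_i(\xi))_+}b\otimes F_i\xi.
\end{split}
\end{equation}
The following facts are well known. The last is \cite[Proposition 3.2.3]{Ka} on Demazure crystals, applied to the dual crystal.
\begin{itemize}
\item[(C1)] If only the arrows with colours in $J$ are kept, a crystal becomes a crystal of the simply connected semisimple group $K^J$ with Dynkin diagram $J$.
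\item[(C2)] The component of $b_\lambda\otimes b_\mu$ is isomorphic to $B(\lambda+\mu)$ and contains $\xi\otimes b_\mu$ for all $\xi\in B(\lambda)$.
\item[(C3)] For fixed $\beta$ and large $\lambda$, the number of elements of weight $\lambda-\beta$ in $B(\lambda)$ is the number of ways to write $\beta$ as an unordered sum of positive roots.
\item[(C4)] Let $(i_1,\dots,i_l)$ be a reduced word for $w_0$, and let $B$ be connected with lowest element $b^-$. Let $B^k$ be the set of non-zero elements of the form $\te_{i_k}^{\,a_k}\cdots\te_{i_1}^{\,a_1}b^-$. Then $B^l=B$, and $\tf_jB^k\subseteq B^k\cup\{0\}$ for all $j$ and $k$.
\end{itemize}
In (C4) it follows that $F_{i_k}B^k\subseteq B^{k-1}$. In particular $F_\ii$ maps all of $B$ to $b^-$.

\subsection{The compact quantum semigroup $K_0$}
For $i\in I$, $n\in\Nb$ and an element $b$ of a crystal $B$, put
\[
x_i(n)b=\tf_i^{\,(\varphi_i(b)-n)_+}b.
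\]
Thus $x_i(0)=F_i$ and $x_i(\infty)=\mathrm{id}$, and
\begin{equation}\label{min}
x_i(m)x_i(n)=x_i(\min(m,n)).
\end{equation}
Define a map of $B\times\N$ to itself by
\[
R_i(b,n)=\big(x_i(n)b,\ \eps_i(b)+(n-\varphi_i(b))_+\big).
\]
It is a bijection. Its inverse is given by the same formula with $(\tf_i,\varphi_i)$ and $(\te_i,\eps_i)$ interchanged. If $R_i(b,n)=(b',n')$ and $b'=\tf_i^{\,k}b$, then
\begin{equation}\label{shift}
n'-n=k-\langle\wt b,\alpha_i^\vee\rangle,\qquad \wt b'=s_i\wt b+(n-n')\alpha_i.
\end{equation}

For a word $\ii$ of length $l$, let $R_\ii$ be the bijection of $B\times\N^l$ obtained by applying $R_{i_l}$ to $b$ and $n_l$, then $R_{i_{l-1}}$ to the new crystal element and $n_{l-1}$, and so on. Then
\[
R_\ii(b,\nn)=(x_\ii(\nn)b,\nn'),\qquad x_\ii(\nn):=x_{i_1}(n_1)\cdots x_{i_l}(n_l),
\]
for some $\nn'\in\N^l$. For $t\in T$ and $b,b'\in B$ define partial isometries on $\ell^2(\N^l)$ by
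\[
\pi_{\ii,t}(u_{b',b})\,\delta_\nn=
\begin{cases}
t^{\wt b}\,\delta_{\nn'}&\text{if }R_\ii(b,\nn)=(b',\nn'),\\
0&\text{if }x_\ii(\nn)b\ne b'.
\end{cases}
\]

\begin{definition}
Let $u_{b',b}$ be the direct sum of these operators over all words $\ii$ and all $t\in T$. The $C^*$-algebra generated by the $u_{b',b}$, for all crystals, is denoted by $A=C(K_0)$.
\end{definition}

Each $\pi_{\ii,t}$ is a representation of $A$. We write $\pi_\ii=\pi_{\ii,1}$, and $\chi_t$ for the character given by the empty word. A complex measure $\sigma$ on $T$ is identified with the functional $\int\chi_t\,d\sigma(t)$.

\begin{proposition}\label{prop-coprod}
The formula $\Delta(u_{b',b})=\sum_{d\in B}u_{b',d}\otimes u_{d,b}$ defines a coproduct on $A$, with counit $\chi_1$. We have $\pi_{\ii,t}=\pi_{i_1}\star\cdots\star\pi_{i_l}\star\chi_t$ and $\chi_t\star\chi_{t'}=\chi_{tt'}$. Moreover $\chi_t\star\pi_i$ is equivalent to $\pi_i\star\chi_{s_i(t)}$ by a diagonal unitary.
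\end{proposition}

\begin{proof}
For the moment define $\star$ on families of operators by the stated formula. The two equalities are then immediate. The operator $(\chi_t\star\pi_i)(u_{b',b})$ equals $t^{\wt b'}\pi_i(u_{b',b})$. Conjugate it by $\delta_n\mapsto t^{n\alpha_i}\delta_n$. By \eqref{shift} the result is $t^{s_i\wt b}\pi_i(u_{b',b})$, which proves the equivalence.

Consequently every $\pi_{\ii,t}\star\pi_{\jj,t'}$ is equivalent, by a diagonal unitary, to some $\pi_{\ii\jj,t''}$. The sum of all $\pi_{\ii,t}\otimes\pi_{\jj,t'}$ is faithful on $A\otimes A$, so $\Delta$ extends to a $*$-homomorphism. Coassociativity and the counit property hold on generators.
\end{proof}

The maps $x_i(n)$ either fix an element or lower its weight. Therefore
\begin{equation}\label{grouplike}
\Delta(u_{b,b})=u_{b,b}\otimes u_{b,b}.
\end{equation}

\section{The classical monoid of $K_0$}

Let $M$ be the monoid generated by the $x_i(n)$, regarded as maps of $\bigsqcup_\lambda B(\lambda)$ to itself, with the topology of pointwise convergence. In this section we show that $C(M)$ is a sub-bialgebra of $A$. We first need to understand how $\pi_\ii$ depends on the word.

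For a word $\ii$ and an element $\xi$ of a crystal, define $\nn_\ii(\xi)\in\N^l$ by
\[
\nn_\ii(\xi)_k=\eps_{i_k}(F_{i_{k+1}}\cdots F_{i_l}\xi).
\]
Applying \eqref{tensor} once for each letter gives
\begin{equation}\label{key}
R_\ii(b,\nn_\ii(\xi))=(b',\nn_\ii(b\otimes\xi)),\qquad\text{where }F_\ii(b\otimes\xi)=b'\otimes F_\ii\xi.
\end{equation}

\begin{lemma}\label{lem-data}
Let $\ii$ be a reduced word for $w_0$.
\begin{enumerate}
\item We have $\nn_\ii(b_\lambda)=0$, and every element of $\N^l$ equals $\nn_\ii(\xi)$ for some $\xi$.
\item Whether $\nn_\ii(\xi)=\nn_\ii(\eta)$ holds does not depend on the choice of $\ii$.
\end{enumerate}
\end{lemma}

\begin{proof}
The roots $\beta_k=s_{i_l}\cdots s_{i_{k+1}}\alpha_{i_k}$ are the positive roots, each taken once. Let $\xi\in B(\lambda)$. We have $\wt F_i\eta=s_i\wt\eta-\eps_i(\eta)\alpha_i$ for every $\eta$, and $\wt F_\ii\xi=w_0\lambda$ by (C4). Hence
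\[
\lambda-\wt\xi=\sum_k\nn_\ii(\xi)_k\,\beta_k.
\]
This gives $\nn_\ii(b_\lambda)=0$. An element $\eta$ is determined by $F_i\eta$ and $\eps_i(\eta)$, so $\nn_\ii$ is injective on $B(\lambda)$. Comparing cardinalities by (C3) proves (1).

By \eqref{key}, $\nn_\ii(\xi\otimes b_\mu)$ is the second component of $R_\ii(\xi,0)$. It is thus independent of $\mu$, and taking $\mu=0$ shows that it equals $\nn_\ii(\xi)$. Now let $\eta\in B(\mu)$. By (C2) and injectivity, $\nn_\ii(\xi)=\nn_\ii(\eta)$ if and only if $\xi\otimes b_\mu$ and $\eta\otimes b_\lambda$ define the same element of $B(\lambda+\mu)$. This condition does not involve $\ii$.
\end{proof}

\begin{lemma}\label{lem-braid}
Let $\ii$ and $\jj$ be reduced words for the same element of $W$. There is a bijection $\Theta$ of $\N^l$ such that $\delta_\nn\mapsto\delta_{\Theta\nn}$ intertwines $\pi_{\ii,t}$ with $\pi_{\jj,t}$, and $x_\ii(\nn)=x_\jj(\Theta\nn)$.
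\end{lemma}

\begin{proof}
We need $(\mathrm{id}\times\Theta)R_\ii=R_\jj(\mathrm{id}\times\Theta)$ on all crystals. It suffices to treat one braid move, so let $\ii$ and $\jj$ be reduced words for some $w_J$. The maps $R_\ii$ and $R_\jj$ involve only arrows with colours in $J$. By (C1) we may therefore replace $K$ by $K^J$ and assume $J=I$.

By Lemma \ref{lem-data} the rule $\Theta(\nn_\ii(\xi))=\nn_\jj(\xi)$ defines a bijection. By (C4) we have $F_\ii=F_\jj$. The required identity now follows from \eqref{key}.
\end{proof}

\begin{lemma}\label{lem-square}
The unitary from $\ell^2(\N^2)$ onto $\ell^2(\N)\otimes L^2(\TT)$ given by
\[
\delta_{(m,n)}\mapsto\delta_{\min(m,n)}\otimes\zeta^{\,m-n-\min(m,n)}
\]
carries $\pi_i\star\pi_i$ to $\int_\TT^\oplus\pi_{i,\alpha_i^\vee(\zeta)}\,d\zeta$.
\end{lemma}

\begin{proof}
Let $R_{(i,i)}(b,(m,n))=(b',(m',n'))$. Put $r=\min(m,n)$ and $r'=\min(m',n')$. We claim that $R_i(b,r)=(b',r')$. The first components agree by \eqref{min}. If $n\le\varphi_i(b)$, then $n'=\eps_i(b)\le m'$. If $n>\varphi_i(b)$, then $x_i(n)b=b$, so
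\[
m'=\eps_i(b)+(m-\varphi_i(b))_+,\qquad n'=\eps_i(b)+(n-\varphi_i(b))_+.
\]
In both cases $r'=\eps_i(b)+(r-\varphi_i(b))_+$, as claimed.

Write $b'=\tf_i^{\,k}b$ and $a=\langle\wt b,\alpha_i^\vee\rangle$. Formula \eqref{shift}, applied to the two steps, gives $m'-n'=m-n+k$. Applied to $R_i(b,r)$ it gives $r'=r+k-a$. So the exponent of $\zeta$ increases by $a$, and $\zeta^a=\alpha_i^\vee(\zeta)^{\wt b}$.
\end{proof}

These two lemmas, with \eqref{min} and Proposition \ref{prop-coprod}, allow any word to be reduced.

\begin{corollary}\label{cor-reduce}
For every word $\ii$ there is a reduced word $\jj$, not longer than $\ii$ and using the same letters, with the following properties. Each $\pi_{\ii,t}$ is equivalent to a direct integral of representations $\pi_{\jj,t'}$. Each $x_\ii(\nn)$ with finite entries equals some $x_\jj(\mathbf m)$ with finite entries.
\end{corollary}

For a reduced word $\ii$ for $w$, let $M_w=\{x_\ii(\nn):\nn\in\N^l\}$. By Lemma \ref{lem-braid} this set depends only on $w$.

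\begin{lemma}\label{lem-normal}
The monoid $M$ is the disjoint union of the sets $M_w$, and $x_\ii:\N^l\to M_w$ is a bijection for each reduced word $\ii$ for $w$. The space $M$ is compact and totally disconnected.
\end{lemma}

\begin{proof}
The sets $M_w$ cover $M$ by Corollary \ref{cor-reduce}. Let $x=x_\ii(\nn)\in M_w$. Extend $\ii$ on the left to a reduced word for $w_0$. Lemma \ref{lem-data} then shows that $\nn=\nn_\ii(\xi)$ for some $\xi$, and that $\nn_\ii$ vanishes on highest elements. For large $\lambda$ the element $b_\lambda\otimes\xi$ is highest, by \eqref{tensor}. So \eqref{key} gives
\[
R_\ii(b_\lambda,\nn)=(xb_\lambda,0).
\]
By \eqref{shift}, $\wt(xb_\lambda)-w\lambda$ is the same for all large $\lambda$. Hence $x$ determines $w$. Since $R_\ii$ is injective, $x$ and $\ii$ also determine $\nn$.

Now take $\ii$ to be a reduced word for $w_0$. The map $x_\ii:\Nb^{\,l}\to M$ is continuous. It is onto, because an entry $\infty$ deletes a letter. So $M$ is a compact subset of a product of finite sets.
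\end{proof}

By Lemmas \ref{lem-braid} and \ref{lem-normal}, each $x\in M$ has a well-defined state
\[
\omega_x(a)=\langle\pi_\ii(a)\delta_\nn,\delta_\nn\rangle,\qquad x=x_\ii(\nn),\quad \ii\text{ reduced},\quad\nn\in\N^l.
\]

\begin{theorem}\label{thm-monoid}
\begin{enumerate}
\item The projections $u_{b',b}^*u_{b',b}$ generate a copy of $C(M)$ in $A$. For $f\in C(M)$ we have
\[
\pi_{\ii,t}(f)\delta_\nn=f(x_\ii(\nn))\delta_\nn,\qquad \Delta(f)(x,y)=f(xy).
\]
\item Let $x\in M_w$, $y\in M_v$ and $t\in T$. Then
\[
\chi_t\star\omega_y=\omega_y\star\chi_{v^{-1}(t)},\qquad\omega_x\star\omega_y=\omega_{xy}\star h_S,
\]
where $h_S$ is the Haar measure of a subtorus $S$ depending only on $w$ and $v$. If $w=v=w_J$, then $S=T_J$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) In $\pi_{\ii,t}$ the operator $u_{b',b}^*u_{b',b}$ is the projection onto those $\delta_\nn$ for which $x_\ii(\nn)b=b'$. The clopen sets $\{x:xb=b'\}$ separate the points of $M$, and every point of $M$ is some $x_\ii(\nn)$. The Stone--Weierstrass theorem gives the copy of $C(M)$ and the first formula. The product of $M$ is continuous. The second formula holds because $\pi_{\ii,t}\star\pi_{\jj,t'}$ is equivalent to some $\pi_{\ii\jj,t''}$ by a diagonal unitary.

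(2) The first formula follows from Proposition \ref{prop-coprod}. For the second, start with $y=x_i(n)$. If $\ell(ws_i)>\ell(w)$, then $\omega_x\star\omega_y=\omega_{xy}$ by definition. Otherwise $w$ has a reduced word ending in $i$, and Lemma \ref{lem-square} gives $\omega_x\star\omega_y=\omega_{xy}\star h_{T_{\{i\}}}$, with $xy\in M_w$. In this case we say that the letter $i$ is absorbed.

In general fix a reduced word $(j_1,\dots,j_m)$ for $v$ and multiply by one letter at a time. Move each Haar measure that appears to the right by the first formula. We obtain $\omega_{xy}\star h_S$, where $S$ is generated by the images of the coroots $s_{j_m}\cdots s_{j_{k+1}}\alpha_{j_k}^\vee$ for the absorbed letters $j_k$. Which letters are absorbed depends only on $w$ and the word. If $w=v=w_J$, all are absorbed, and these coroots are all the positive coroots of $J$.
\end{proof}

The restriction of a state $\phi$ to $C(M)$ is a probability measure on $M$. We call it the \emph{distribution} of $\phi$. The distribution of a convolution is the convolution of the distributions. The distribution of $\omega_x\star\chi_t$ is the point mass at $x$.

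\section{Convolution powers of states on $K_0$}

We first study long products in $M$, and then lift the result to $A^*$.

\begin{lemma}\label{lem-level}
The formula $m_i(x_\ii(\nn))=\min\{n_k:i_k=i\}$, with $\min\emptyset=\infty$, defines a continuous homomorphism $m_i:M\to(\Nb,\min)$.
\end{lemma}

\begin{proof}
Since weights can only decrease, $x_\ii(\nn)$ fixes $b$ if and only if $n_k\ge\varphi_{i_k}(b)$ for all $k$. Take $b=\te_i^{\,n}b^-$, where $b^-$ is the lowest element of $B(\lambda)$ and $\lambda$ is large. Then $\varphi_i(b)=n$. For $j\ne i$ we have $\varphi_j(b)=0$, since $\wt b-\alpha_j$ is not a weight of $B(\lambda)$. So $\{m_i\ge n\}=\{x:xb=b\}$ is well defined and clopen. The homomorphism property is clear.
\end{proof}

For the next four lemmas fix $c\in\Nb^I$, put $J=\{i:c_i<\infty\}$, and choose a reduced word $\ii=(i_1,\dots,i_l)$ for $w_J$. Define
\begin{gather*}
M_{\ge c}=\{x:m_i(x)\ge c_i\text{ for all }i\},\qquad M^J=\{x:m_i(x)=\infty\text{ for }i\notin J\},\\
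z_c=x_{i_1}(c_{i_1})\cdots x_{i_l}(c_{i_l}),\qquad\omega_c=\omega_{z_c}.
\end{gather*}
Then $z_c\in M_{\ge c}\subseteq M^J$, and both sets are closed submonoids.

\begin{lemma}\label{lem-zero}
Let $y_1,\dots,y_n\in M_{\ge c}$. Suppose that there are indices $k_1<\dots<k_l$ with $m_{i_r}(y_{k_r})=c_{i_r}$ for all $r$. Then $y_1\cdots y_n=z_c$. The element $z_c$ does not depend on $\ii$, and $yz_c=z_cy=z_c$ for all $y\in M_{\ge c}$.
\end{lemma}

\begin{proof}
The element $y_1\cdots y_n$ is a product of factors $x_j(a)$ with $j\in J$ and $a\ge c_j$. Among them $x_{i_1}(c_{i_1}),\dots,x_{i_l}(c_{i_l})$ occur in this order.

Regard a given crystal $B$ as a crystal of $K^J$. Let $\xi$ be the lowest element of the connected crystal of $K^J$ for which $\eps_j(\xi)=c_j$, $j\in J$. By the tensor product rule, $x_j(a)b\otimes\xi$ arises from $b\otimes\xi$ by applying a power of $\tf_j$ when $a\ge c_j$. It arises by applying $F_j$ when $a=c_j$.

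Apply (C4) to the component of $b\otimes\xi$. Powers of $\tf_j$ preserve each set $B^k$, and $F_{i_k}$ maps $B^k$ into $B^{k-1}$. Hence $(y_1\cdots y_nb)\otimes\xi$ is the lowest element of this component. This description involves neither the $y_k$ nor $\ii$. It applies also to the products defining $z_c$, $yz_c$ and $z_cy$, which proves all assertions.
\end{proof}

Let $\|a\|_J$ be the supremum of $\|\pi_{\jj,t}(a)\|$ over $t\in T$ and all words $\jj$ with letters in $J$. By Corollary \ref{cor-reduce}, reduced words suffice.

\begin{lemma}\label{lem-levi}
If the distribution of a state $\phi$ is carried by $M^J$, then $|\phi(a)|\le\|a\|_J$ for all $a\in A$.
\end{lemma}

\begin{proof}
We may assume that $a$ is a $*$-polynomial of degree at most $d$ in generators coming from crystals whose strings have length at most $r$. Let $E\in C(M)$ be the indicator of $\{m_i\ge dr\text{ for all }i\notin J\}$. Then $\phi(E)=1$, so $\phi(a)=\phi(aE)$ by the Cauchy--Schwarz inequality. It is enough to show that $\|aE\|\le\|a\|_J$.

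Let $\tilde\pi_i$ be the representation on $\ell^2(\mathbb Z)$ given by
\[
\tilde\pi_i(u_{b',b})\delta_n=\delta_{b',b}\,\delta_{n-\langle\wt b,\alpha_i^\vee\rangle}.
\]
It is a direct integral of characters $\chi_t$. For $n\ge r$, the generators occurring in $a$ and their adjoints act on $\delta_n$ in the same way in $\pi_i$ and in $\tilde\pi_i$. Each of them changes $n$ by at most $r$.

Consider any $\pi_{\jj,t}=\pi_{j_1}\star\cdots\star\pi_{j_m}\star\chi_t$. Replace every factor $\pi_{j_k}$ with $j_k\notin J$ by $\tilde\pi_{j_k}$, and call the result $\tilde\pi$. The range of $\pi_{\jj,t}(E)$ is spanned by the $\delta_\nn$ with $n_k\ge dr$ whenever $j_k\notin J$. On this range $\pi_{\jj,t}(a)$ and $\tilde\pi(a)$ agree. By Proposition \ref{prop-coprod}, $\tilde\pi$ is a direct integral of representations attached to words in $J$. Hence $\|\pi_{\jj,t}(aE)\|\le\|\tilde\pi(a)\|\le\|a\|_J$.
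\end{proof}

\begin{lemma}\label{lem-point}
There is a projection $E_c\in C(M)$ whose restriction to $M^J$ is the indicator of $\{z_c\}$. Every state whose distribution is the point mass at $z_c$ equals $\omega_c\star\sigma$ for a probability measure $\sigma$ on $T$.
\end{lemma}

\begin{proof}
The map $x_\ii:\Nb^{\,l}\to M^J$ is continuous and onto. A point with an infinite entry is mapped into some $M_w$ with $\ell(w)<l$. By Lemma \ref{lem-normal}, the only preimage of $z_c$ is therefore $(c_{i_1},\dots,c_{i_l})$, which is an isolated point. So $M^J\setminus\{z_c\}$ is compact. Since $M$ is compact and totally disconnected, $E_c$ exists.

Let $\jj$ be a reduced word in $J$. By Lemma \ref{lem-normal}, $\pi_{\jj,t}(E_c)$ is either zero or the projection onto the one basis vector labelled by $z_c$. If $\phi$ is a state as in the statement, Lemma \ref{lem-levi} gives
\[
|\phi(a)|=|\phi(E_caE_c)|\le\|E_caE_c\|_J=\sup_{t\in T}|(\omega_c\star\chi_t)(a)|.
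\]
The function $t\mapsto(\omega_c\star\chi_t)(a)$ is continuous. By the Hahn--Banach theorem, $\phi=\omega_c\star\sigma$ for a measure $\sigma$ of norm at most one. As $\sigma(T)=1$, it is a probability measure.
\end{proof}

Let $\mathcal A_c$ be the linear span of the states with distribution carried by $M_{\ge c}$. It is a unital subalgebra of $A^*$. Let $\mathcal Z_c$ be the span of the states with distribution concentrated at $z_c$. By Lemma \ref{lem-zero} it is a two-sided ideal of $\mathcal A_c$. By Lemma \ref{lem-point} it consists of the functionals $\omega_c\star\sigma$, with $\sigma$ a complex measure on $T$. Put
\[
\psi_c=\omega_c\star h_{T_J}.
\]

For a weight $\gamma$ trivial on $T_J$, let $g_\gamma=u_{b,b}$, where $b$ is the element of weight $\gamma$ in $B(\lambda)$ and $\lambda\in W\gamma$ is dominant. For $j\in J$ the weights $\gamma\pm\alpha_j$ are longer than $\lambda$, so $\eps_j(b)=\varphi_j(b)=0$. Hence
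\begin{equation}\label{fourier}
\pi_{\jj,t}(g_\gamma)=t^\gamma\,1\qquad\text{for all words $\jj$ in $J$}.
\end{equation}
In particular, a $T_J$-invariant measure $\nu$ on $T$ is determined by $\omega_c\star\nu$.

\begin{lemma}\label{lem-central}
For measures $\sigma,\tau$ on $T$ we have
\begin{equation}\label{product}
(\omega_c\star\sigma)\star(\omega_c\star\tau)=\psi_c\star\sigma\star\tau.
\end{equation}
The state $\psi_c$ is a central idempotent of $\mathcal A_c$. For a state $\phi$ with distribution carried by $M_{\ge c}$ we have $\psi_c\star\phi=\omega_c\star\nu$, where $\nu$ is the $T_J$-invariant probability measure on $T$ determined by
\begin{equation}\label{nu}
\int_Tt^\gamma\,d\nu(t)=\phi(g_\gamma)\qquad\text{for all $\gamma$ trivial on $T_J$}.
\end{equation}
\end{lemma}

\begin{proof}
By Theorem \ref{thm-monoid} and $z_c^2=z_c$, the left side of \eqref{product} is $\omega_c\star h_{T_J}\star w_J(\sigma)\star\tau$. Since $w_J$ acts trivially on $T/T_J$, we may replace $w_J(\sigma)$ by $\sigma$. This proves \eqref{product}.

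It follows that $\psi_c$ is idempotent and acts as a two-sided unit on $\mathcal Z_c\star\mathcal Z_c$. For $\theta\in\mathcal A_c$, both $\psi_c\star\theta=\psi_c\star(\psi_c\star\theta)$ and $\theta\star\psi_c=(\theta\star\psi_c)\star\psi_c$ lie in $\mathcal Z_c\star\mathcal Z_c$. So both equal $\psi_c\star\theta\star\psi_c$.

Finally, Lemma \ref{lem-point} gives $\psi_c\star\phi=\omega_c\star\sigma$ for a probability measure $\sigma$. Multiplying on the left by $\psi_c$ gives $\psi_c\star\phi=\omega_c\star\nu$ with $\nu=h_{T_J}\star\sigma$. Evaluating at $g_\gamma$ and using \eqref{grouplike} and \eqref{fourier} gives \eqref{nu}.
\end{proof}

We now attach these data to an arbitrary state $\phi$, with distribution $\mu$. Let $c_i\in\Nb$ be the least value that $m_i$ takes with positive $\mu$-probability. Then $\mu$ is carried by $M_{\ge c}$. Let $J=\{i:c_i<\infty\}$, let $\nu$ be given by \eqref{nu}, and put
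\[
p=\min_{j\in J}\mu\{m_j=c_j\}>0,
\]
with $p=1$ if $J$ is empty.

\begin{theorem}\label{thm-powers}
For every state $\phi$ on $C(K_0)$ the limit
\[
r(\phi)=\lim_{n\to\infty}\big\|\phi^{\star n}-\omega_c\star\nu^{\star n}\big\|^{1/n}
\]
exists and satisfies $1-p\le r(\phi)\le\sqrt{1-p}$.
\end{theorem}

\begin{proof}
Put $\rho=\phi-\psi_c\star\phi$. By Lemma \ref{lem-central},
\[
\rho^{\star n}=\phi^{\star n}-\psi_c\star\phi^{\star n}=\phi^{\star n}-\omega_c\star\nu^{\star n}.
\]
So the limit exists, and it is the spectral radius of $\rho$ in the Banach algebra $\overline{\mathcal A_c}$.

\emph{Lower bound.} For $j\in J$, the indicator of $\{m_j>c_j\}$ is a projection in $A$. On it $\rho^{\star n}$ takes the value $(1-\mu\{m_j=c_j\})^n$. Hence $r(\phi)\ge1-p$.

\emph{Upper bound.} The distribution of $\phi^{\star n}$ is the law of $Y_1\cdots Y_n$, where the $Y_k$ are independent with law $\mu$. Read the $Y_k$ in order. Wait for one with $m_{i_1}=c_{i_1}$, then for a later one with $m_{i_2}=c_{i_2}$, and so on. Each trial succeeds with conditional probability at least $p$. By Lemma \ref{lem-zero}, the product is $z_c$ after $l$ successes. So for $n\ge l$,
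\[
\epsilon_n:=\phi^{\star n}(1-E_c)\le\sum_{k<l}\binom nk(1-p)^{n-k}.
\]
The positive functional $\theta_n=\phi^{\star n}(E_c\,\cdot\,E_c)$ belongs to $\mathcal Z_c$. The identity $a-E_caE_c=(1-E_c)a+E_ca(1-E_c)$ and the Cauchy--Schwarz inequality give
\[
\|\phi^{\star n}-\theta_n\|\le2\sqrt{\epsilon_n}.
\]

Let $\mathcal N$ be the closure of $\{\theta-\psi_c\star\theta:\theta\in\mathcal Z_c\}$. It is a two-sided ideal of $\overline{\mathcal A_c}$, because $\psi_c$ is central. Its square is zero, by \eqref{product}. An element that is invertible modulo an ideal of square zero is invertible. So $\rho$ has the same spectral radius as its image in $\overline{\mathcal A_c}/\mathcal N$. The norm of the image of $\rho^{\star n}$ is at most
\[
\|\rho^{\star n}-(\theta_n-\psi_c\star\theta_n)\|\le4\sqrt{\epsilon_n}.
\]
Taking $n$-th roots gives $r(\phi)\le\sqrt{1-p}$.
\end{proof}

\section{Idempotent states on $K_0$}

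For $c\in\Nb^I$ and a closed subgroup $L\subseteq T$ containing $T_J$, where $J=\{i:c_i<\infty\}$, put $\psi_{c,L}=\omega_c\star h_L$. Explicitly, if $\ii$ is a reduced word for $w_J$ and $\mathbf c=(c_{i_1},\dots,c_{i_l})$, then
\[
\psi_{c,L}(a)=\int_L\langle\pi_{\ii,t}(a)\delta_{\mathbf c},\delta_{\mathbf c}\rangle\,dt.
\]

\begin{theorem}\label{thm-idem}
Let $K$ be a compact connected Lie group. The idempotent states on $C(K_0)$ are exactly the states $\psi_{c,L}$. Different pairs $(c,L)$ give different states.
\end{theorem}

\begin{proof}
Each $\psi_{c,L}$ is idempotent by \eqref{product}. Its distribution determines $c$, and then \eqref{fourier} determines $L$.

Conversely, let $\phi$ be idempotent. Then $\rho=\phi-\psi_c\star\phi$ is idempotent. By Theorem \ref{thm-powers} its spectral radius is less than one, so $\rho=0$. Thus $\phi=\omega_c\star\nu$, with $\nu$ invariant under $T_J$. By \eqref{product} and \eqref{fourier} we have $\nu\star\nu=\nu$. So $\nu$ is the Haar measure of a closed subgroup $L$ of $T$, and $L$ contains $T_J$.
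\end{proof}

The second half of the Kawada--It\^o theorem takes the following form.

\begin{corollary}\label{cor-KI}
Let $\phi$ be a state, with $c$, $J$ and $\nu$ as in Theorem \ref{thm-powers}. Let $L$ be the closed subgroup generated by the support of $\nu$.
\begin{enumerate}
\item The Ces\`aro means of $\phi^{\star n}$ converge weak$^*$ to $\psi_{c,L}$.
\item The powers $\phi^{\star n}$ converge weak$^*$ if and only if $\nu$ is not carried by a coset of a proper closed subgroup of $L$.
\item If $K$ is semisimple and $J=I$, then $\phi^{\star n}$ converges to $\psi_{c,T}$ in norm, exponentially fast.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{thm-powers} we may replace $\phi^{\star n}$ by $\omega_c\star\nu^{\star n}$. The map $\sigma\mapsto\omega_c\star\sigma$ is weak$^*$ continuous. By \eqref{fourier} it is a homeomorphism from the $T_J$-invariant probability measures onto its image. So (1) and (2) follow from the classical theorem \cite{KI} for $T$. In (3) we have $T_J=T$, so $\nu=h_T$.
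\end{proof}

The next statement includes the existence of the Haar state, which was proved in \cite{Dey} by passing to the limit from $q>0$.

\begin{corollary}
The state $h=\psi_{0,T}$ satisfies $\phi\star h=h\star\phi=h$ for all states $\phi$. Among idempotent states, $\psi_{c,L}\star\psi_{c',L'}=\psi_{c',L'}$ if and only if $c'\le c$ and $L\subseteq L'$.
\end{corollary}

\begin{proof}
We have $\mathcal A_0=A^*$ and $h=\psi_0\star h=h\star\psi_0$. So the first claim follows from Lemma \ref{lem-central}. In the second, $c'\le c$ is necessary by Lemma \ref{lem-level}. If it holds, then $\psi_{c,L}\in\mathcal A_{c'}$, and Lemma \ref{lem-central} shows that the product is $\psi_{c',LL'}$.
\end{proof}

\subsection{The case $K=SU(2)$}
Here $M=(\Nb,\min)$. The two-element crystal $\{+,-\}$ gives the usual generators $\alpha=u_{+,+}$ and $\gamma=u_{-,+}$. For $c=\infty$ we get the Haar measures of the closed subgroups of the circle. For each finite $c$ we get one further state. This is the list of \cite[Section 6]{FST}.

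Both bounds in Theorem \ref{thm-powers} are attained already here, for every $p\in(0,1)$. For $\phi=ph+(1-p)\chi_1$ we have $\phi^{\star n}-h=(1-p)^n(\chi_1-h)$, so $r(\phi)=1-p$. Next let $\phi$ be the vector state of
\[
\sum_{n\ge0}\sqrt{p(1-p)^n}\,\delta_n
\]
in the representation $\pi_1$. It has $c=0$ and parameter $p$. Since $\phi(\alpha)=\sqrt{1-p}$ and $h(\alpha)=0$, equation \eqref{grouplike} gives $r(\phi)\ge\sqrt{1-p}$.

\subsection{The case $K=SU(3)$}
By Proposition \ref{prop-lusztig} below, $M$ is given by \eqref{min} and the relation
\[
x_1(a)x_2(b)x_1(d)=x_2(b+d-m)\,x_1(m)\,x_2(a+b-m),\qquad m=\min(a,d).
\]
The idempotent states fall into three families.
\begin{enumerate}
\item For $c=(\infty,\infty)$, there is one for each closed subgroup of $T$.
\item For $c=(n,\infty)$ or $c=(\infty,n)$ with $n\in\N$, there is one for each closed subgroup of the circle $T/T_J$.
\item For each $c\in\N^2$ there is exactly one. It is the average over $t\in T$ of the vector states of $\delta_{(c_1,c_2,c_1)}$ in $\pi_{(1,2,1),t}$.
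\end{enumerate}

\begin{remark}
Let $K$ be semisimple and simply connected. The states in the last family, those with $c\in\N^I$, are then indexed by the dominant weights, and each is a conjugate of the Haar state. Indeed, let $\xi$ be the lowest element of a connected crystal with $\eps_i(\xi)=c_i$ for all $i$. Then $g=u_{\xi,\xi}$ is a group-like isometry, and $\pi_{\ii,t}(g)\delta_0=t^{\wt\xi}\delta_{\mathbf c}$. So $\psi_{c,T}(a)=h(g^*ag)$.
\end{remark}

\section*{Appendix}
\setcounter{section}{1}
\setcounter{theorem}{0}
\renewcommand{\thesection}{\Alph{section}}

Let $K$ be semisimple and simply connected, and let $\ii$ be a reduced word for $w_0$. Matassa and Yuncken \cite[Section 4]{MY} define $C(K_0)$ on $\ell^2(\N^l)\otimes L^2(T)$. It is generated by the limits, as $q\to0$, of the matrix coefficients attached to highest weight vectors, taken in Soibelman's representation. In our notation these limits are the operators $\int_T^\oplus\pi_{\ii,t}(u_{b,b_\lambda})\,dt$. The next proposition therefore shows that their algebra is $A$.

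\begin{proposition}
The representation $\int_T^\oplus\pi_{\ii,t}\,dt$ of $A$ is faithful, and the elements $u_{b,b_\lambda}$ generate $A$.
\end{proposition}

\begin{proof}
Let $a$ be a $*$-polynomial in the generators. As in Lemma \ref{lem-levi}, $\pi_i(a)$ agrees on $\delta_n$, for large $n$, with a Laurent polynomial in the shift. The value of this polynomial at $1$ is $\chi_1(a)$. Hence $|\chi_1(a)|\le\|\pi_i(a)\|$, so the counit factors through $\pi_i$. Deleting a letter from a word therefore does not increase $\|\pi_{\jj,t}(a)\|$. Faithfulness follows from Corollary \ref{cor-reduce}, Lemma \ref{lem-braid} and continuity in $t$.

Equation \eqref{key}, Lemma \ref{lem-data}(1) and associativity of the tensor product give $u_{d',d}\,u_{b',b}=u_{d'\otimes b',\,d\otimes b}$. Also $\sum_du_{d,b_\lambda}^*u_{d,b_\lambda}=1$. Hence
\[
u_{b',b}=\sum_{d\in B(\lambda)}u_{d,b_\lambda}^*\,u_{d\otimes b',\,b_\lambda\otimes b}.
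\]
For large $\lambda$ the element $b_\lambda\otimes b$ is highest in its component. Each factor on the right is then zero, one of the stated generators, or the adjoint of one.
\end{proof}

Let $G^\vee$ be the Langlands dual of the complexification of $K$, with simple root subgroups $y_i(a)$. For $i\ne j$ there is an identity
\[
y_i(a_1)y_j(a_2)y_i(a_3)\cdots=y_j(a_1')y_i(a_2')y_j(a_3')\cdots,
\]
where the number of factors on each side is the order of $s_is_j$, and the $a_k'$ are subtraction-free rational functions of the $a_k$. Replacing $(+,\times,\div)$ by $(\min,+,-)$ turns it into a \emph{tropical braid relation}. Let $\mathfrak U(\N)$ be the monoid with generators $i^n$, for $i\in I$ and $n\in\N$, subject to these relations and to $i^mi^n=i^{\min(m,n)}$. This is the monoid of \cite[2.9]{Lu} for $G^\vee$, with non-negative integer exponents.

\begin{proposition}\label{prop-lusztig}
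The assignment $i^n\mapsto x_i(n)$ defines an isomorphism from $\mathfrak U(\N)$ onto $M$.
\end{proposition}

\begin{proof}
We use a formula of Morier-Genoud \cite[Section 2]{MG}. Let $b\in B(\lambda)$ have string parameters $(t_1,\dots,t_l)$ for a reduced word $(j_1,\dots,j_l)$ for $w_0$. Let $b^\vee\in B(-w_0\lambda)$ be its image under the bijection that interchanges $\te_i$ and $\tf_i$. Then the Lusztig parameters of $b^\vee$ for the same word are
\[
\langle\lambda,\alpha_{j_k}^\vee\rangle-t_k-\sum_{r>k}\langle\alpha_{j_r},\alpha_{j_k}^\vee\rangle\,t_r.
\]
This number equals
\[
\varphi_{j_k}\big(\te_{j_{k-1}}^{\,t_{k-1}}\cdots\te_{j_1}^{\,t_1}b\big)=\eps_{j_k}\big(F_{j_{k-1}}\cdots F_{j_1}b^\vee\big).
\]
So $\nn_\ii(\xi)$, read backwards, is the Lusztig parameter of $\xi$ for the reversed word.

By \cite[Theorem 5.2]{BZ}, the transition maps between Lusztig parameters are the tropicalisations of the transition maps for products of the $y_i(a)$. The latter are compatible with reversal of words, since $G^\vee$ has an anti-automorphism fixing every $y_i(a)$. Applying this to the groups $K^{\{i,j\}}$, we see that the map $\Theta$ of Lemma \ref{lem-braid} for a braid move is the tropical braid relation.

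Thus $i^n\mapsto x_i(n)$ defines a surjective homomorphism. The relations bring every element of $\mathfrak U(\N)$ to a product along a chosen reduced word for some $w\in W$. By Lemma \ref{lem-normal}, distinct products of this form have distinct images in $M$.
\end{proof}

\end{document}
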